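\documentclass[aps,prl,twocolumn,groupedaddress]{revtex4-2}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cU}{{\cal U}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Imaginary scaling invariance of the effective potential to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $r_0$ or ``GOOFy'' transformation is known to preserve the scalar one-loop effective potential of two models, if the squared cutoff changes sign. We prove the invariance to all loop orders, for the potential and all one-particle-irreducible functions, in every GOOFy-invariant renormalizable theory of scalars, fermions and gauge fields, and we characterize these theories. At a fixed renormalization scale the transformation is anomalous, and the anomaly is given to all orders by the renormalization group functions. It first reaches the real part of the potential at two loops. The two-Higgs doublet model has exactly fourteen GOOFy classes, of which exactly seven admit three massive generations. With fermions, the $r_0$ relations can be stable to all orders while the one-loop potential is not invariant.
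\end{abstract}

\maketitle

\section{Introduction}

The potential of the two-Higgs doublet model (2HDM) admits parameter relations that survive renormalization group (RG) running although none of its six ordinary symmetries enforces them. The authors of Ref.~\cite{FGOO}, who found these relations, traced them to the $r_0$ or GOOFy transformation, which multiplies real fields and coordinates by imaginary factors. Ferreira, Grzadkowski and Ogreid~\cite{FGO} then showed that the scalar part of the one-loop effective potential is invariant, in the 2HDM and in a model with two real scalars (2RSM), if the squared cutoff or renormalization scale also changes sign. Pilaftsis~\cite{Pil1}, keeping the scale fixed, had found that no new symmetry survives at one loop.

Later work has dealt mainly with the beta functions. Their zeros have been explained by complexification~\cite{HF}, by outer automorphisms~\cite{Tr1,dBT} and by spurions~\cite{Pil2,CM}; Ref.~\cite{CM} includes Yukawa couplings to all orders. The transformations have been extended to fermions~\cite{dBGI,Tr2,GO,Fer} and to three doublets~\cite{3HDM}. Trautner~\cite{Tr1} found further 2HDM cases by multiplying ordinary transformations by a ``goofy parity,'' left their classification open, and suggested a link to discrete conformal transformations~\cite{Tr2}. To our knowledge, invariance of the finite parts of the quantum corrections has not been established beyond the one-loop bosonic case.

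Here we settle that question in perturbation theory. We first determine all theories that are invariant under a complex scaling of the coordinates combined with a linear map of the fields, Eq.~\eqref{criterion}. For each of them we prove the invariance at every loop order, Eqs.~\eqref{main} and \eqref{mainG}. We then obtain its violation at a fixed scale, Eq.~\eqref{anomaly}, which reconciles Refs.~\cite{FGO} and \cite{Pil1}. Finally we apply the results to the 2HDM and the 2RSM. Transformations that reverse only some of the scalar kinetic terms~\cite{Tr1} cannot be compensated by scaling the coordinates, and are not considered.

\section{The general model and the 2HDM}

Consider a renormalizable theory of real scalars $\phi_a$, left-handed Weyl fermions $\psi_I$ and gauge fields $A_\mu$, free of gauge anomalies. Its Lagrangian is Hermitian, has canonical kinetic terms, and is defined up to total derivatives. Apart from a constant,
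\beq
\cL=\cL_4+\cL_3+\cL_2+\cL_1 ,
\eeq
where $\cL_n$ collects the operators of dimension $n$. Thus $\cL_4$ contains the kinetic, gauge, Yukawa and quartic terms, $\cL_3$ the fermion masses and cubic couplings, $\cL_2=-\frac12 m^2_{ab}\phi_a\phi_b$, and $\cL_1$ the tadpoles.

The ordinary basis changes form a compact group $H$. They are
\beq
\phi\to O\phi,\quad A\to O'A,\quad \psi\to U\psi,\quad \bar\psi\to (U^T)^{-1}\bar\psi ,
\label{basis}
\eeq
with $O,O'$ real orthogonal and $U$ unitary, possibly combined with the standard CP transformation, spatial reflection included. Allowing complex orthogonal $O,O'$ and any invertible $U$ gives the complexified group $H_{\mathbb C}$.

In the 2HDM the potential depends on the doublets through the bilinears $r_0=\frac12\Phi_i^\dagger\Phi_i$ and $\vec r=\frac12\Phi_i^\dagger\vec\sigma_{ij}\Phi_j$. In the notation of Ref.~\cite{FGO},
\beq
V_0=M_0r_0-\vec M\cdot\vec r+\Lambda_{00}r_0^2-2r_0\,\vec\Lambda\cdot\vec r+\vec r\cdot\Lambda\vec r ,
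\label{2hdm}
\eeq
with $\Lambda$ a real symmetric matrix. The basis changes that respect the gauge interactions fix $r_0$ and send $\vec r\to R\vec r$, with $R\in O(3)$. Those with $\det R=-1$ are the generalized CP transformations~\cite{Ivanov}, and $R=-1$ is called CP2. The $r_0$ transformation consists of $x^\mu\to ix^\mu$ and a map of the fields under which $(r_0,\vec r)\to(-r_0,\vec r)$. It requires
\beq
M_0=0,\qquad \vec\Lambda=\vec 0 .
\label{fp}
\eeq

\section{The imaginary scaling and its consequences}

Let $T$ be a substitution that sends $x^\mu\to x^\mu/s$, for some complex $s\ne0$, and multiplies $\phi$, $A$, $\psi$ and $\bar\psi$ by four independent invertible complex matrices, possibly combined with CP. No unitarity is assumed. Since $d^4x\to s^{-4}d^4x$, we call the theory invariant if $T\cL=s^4\cL$.

Let $\Sigma_s$ be the pure scaling, which multiplies $\partial_\mu$, $\phi$ and $A$ by $s$, and $\psi$ and $\bar\psi$ by $s^{3/2}$. Then $\Sigma_s\cL_n=s^n\cL_n$. Writing $T=\Sigma_sK$, invariance becomes
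\beq
K\cL_n=s^{4-n}\cL_n .
\label{Kcond}
\eeq
In particular $K$ preserves the kinetic terms, so $K\in H_{\mathbb C}$. The polar decomposition~\cite{Knapp} of each matrix in Eq.~\eqref{basis} gives
\beq
K=k\,e^{iX},\qquad k\in H,\quad X\in\mathrm{Lie}(H).
\eeq

We now use the Hermiticity of $\cL$. The Hermitian Lorentz-invariant operators of dimension $n$ form a finite-dimensional real vector space, which has an $H$-invariant scalar product because $H$ is compact. In an orthonormal basis $\cL_n$ is a real vector $v$, $k$ is a real orthogonal matrix $\hat k$, and $X$ is a real antisymmetric matrix $\hat X$. Suppose $v\neq0$ and put $c=s^{4-n}$, so that $\hat k e^{i\hat X}v=cv$. The matrix $\hat ke^{i\hat X}$ is complex orthogonal, hence $c^2\,v^Tv=v^Tv$ and $c=\pm1$. Complex conjugation then gives $\hat ke^{-i\hat X}v=cv$, and by subtraction $\sinh(i\hat X)v=0$. Since $i\hat X$ is Hermitian, $\hat Xv=0$. Therefore, whenever $\cL_n\ne0$,
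\beq
s^{4-n}=\pm1,\qquad k\cL_n=s^{4-n}\cL_n,\qquad X\cL_n=0 .
\label{polar}
\eeq
The nonunitary factor $e^{iX}$ is thus only the complexification of an ordinary continuous symmetry.

If $\cL_3\ne0$, Eq.~\eqref{polar} forces $s=\pm1$, and if $\cL_2\neq0$ it forces $s^4=1$. The values $s=\pm1$ give the constraints of an ordinary symmetry, because $\Sigma_{-1}$ acts on $\cL$ like the basis change $\phi\to-\phi$, $\psi\to i\psi$. So, unless the theory is scale invariant up to a tadpole, imaginary scaling is the only new possibility. We call $T$ a GOOFy transformation if $s=\pm i$, and conclude that \emph{a theory has a GOOFy invariance if and only if, for some ordinary basis change $k$,}
\beq
k\cL_4=\cL_4,\qquad k\cL_2=-\cL_2,\qquad \cL_3=\cL_1=0 .
\label{criterion}
\eeq
Necessity is Eq.~\eqref{polar}, and sufficiency follows by taking $T=\Sigma_{-i}k$. The construction of Ref.~\cite{Tr1} is of this type, and the loss of fermion masses was seen in examples~\cite{dBGI,Tr2}. Equation~\eqref{criterion} shows that there are no other possibilities.

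From now on $s=-i$, that is, $x^\mu\to ix^\mu$. The other sign differs by $\Sigma_{-1}$, which leaves $\cL_4+\cL_2$ unchanged. For the $r_0$ transformation of Ref.~\cite{FGO}, $k$ is the CP2 transformation $\Phi_1\to-i\Phi_2^*$, $\Phi_2\to i\Phi_1^*$.

\section{Invariance of the effective potential to all orders}

The effective potential is the sum of one-particle-irreducible (1PI) vacuum graphs in a constant background $\phi$~\cite{Jackiw}. These graphs also define it at the complex point $T\phi$. As squared masses will change sign, the branch of every logarithm matters. We therefore write all propagator denominators, in Euclidean notation, as
\beq
q^2+z\pm i\eta,\qquad \eta>0,
\eeq
where $z$ is an eigenvalue of a field-dependent squared mass matrix, or zero. We use the Landau gauge, with the projector $(q^2\delta_{\mu\nu}-q_\mu q_\nu)/(q^2\pm i\eta)$. At finite $\eta$ there are no infrared divergences. The renormalized potential is denoted by $V_\pm(\phi;\ell)$, where $\ell=\ln\mu^2$, and the 1PI functions by $\Gamma_\pm(p;\phi;\ell)$. The Feynman prescription is the lower sign with $\eta\to0$.

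We regularize in $d=4-2\epsilon$ dimensions and need two properties of the counterterms:
\begin{itemize}
\item[(a)] They are polynomials in the momenta, $\phi$, $m^2$ and $\pm i\eta$, of the appropriate mass dimension and with $\mu$-independent coefficients.
\item[(b)] They are covariant under the group $G_4\subset H$ that leaves $\cL_4$ invariant.
\end{itemize}
Both hold in the $\overline{\rm MS}$ scheme~\cite{BM,Collins}. For chiral fermions we keep the spinor algebra four-dimensional, so that the Feynman rules remain covariant under $H$. Finite counterterms of type (a) are then needed to restore the Ward and Slavnov-Taylor identities~\cite{PS}. At each order they solve a covariant linear inhomogeneous equation, so the average of a solution over the compact group $G_4$ is a solution that obeys (b).

Take real $\phi$ and real invariants $p_i\cdot p_j$, and consider an $L$-loop graph, possibly with counterterm vertices. With $E_B$ bosonic and $E_F$ fermionic legs, its mass dimension is the integer $\omega=4-E_B-\frac32E_F$. After the momentum integrations it is a finite sum of terms~\cite{BM}
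\beq
e^{\epsilon L\ell}\,\Gamma(-a)\!\int\! d\alpha\;\cU^{-d/2}\,P\,(F\pm i\eta)^{a},\quad a=h-\epsilon L .
\label{param}
\eeq
Here $h$ is an integer, the Feynman parameters run over $\alpha_j\geq0$, $\sum_j\alpha_j=1$, and $\cU(\alpha)$ is the first Symanzik polynomial. The function
\beq
F=\sum_j\alpha_jz_j+\sum_{i,j}Q_{ij}(\alpha)\,p_i\cdot p_j
\eeq
is real and bounded. The numerator $P$ is a polynomial in $\alpha$ and $1/\cU$. It is also a homogeneous polynomial of mass dimension $\omega-2h$ in the external momenta, the dimensionful factors of the Feynman rules, and $\pm i\eta$. Since $|F\pm i\eta|\ge\eta$, the integral converges for sufficiently negative $\re d$, and it is continued from there. The one-loop vacuum graph is proportional to $e^{\epsilon\ell}\,\Gamma(-d/2)(z\pm i\eta)^{d/2}$ and has the same form.

Now compare the theory $\cL=\cL_4+\cL_2$ at $(p,\phi,\pm i\eta)$ with the theory
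\beq
\cL'=\cL_4-\cL_2\quad\text{at}\quad(-ip,\,-i\phi,\,\mp i\eta).
\eeq
Every external quantity of dimension $\Delta$ in the Feynman rules is multiplied by $(-i)^\Delta$. All $z_j$ change sign, while the background-induced trilinear vertices and fermion masses acquire a factor $-i$. Hence $F\to-F$ and $P\to(-i)^{\omega-2h}P$. For the principal branch and real $F$,
\beq
(-F\mp i\eta)^a=(-1)^h\,e^{\pm i\pi\epsilon L}\,(F\pm i\eta)^a .
\eeq
Each term \eqref{param} is therefore multiplied by $(-i)^\omega e^{\pm i\pi\epsilon L}$. The second factor is cancelled, for every $L$, by the shift $\ell\to\ell\mp i\pi$. This is an identity between integrands, so it survives the continuation in $d$. By (a) it holds for all counterterm graphs, so it also survives the limit $\epsilon\to0$ of their sum:
\beq
\Gamma'_\mp(-ip;-i\phi;\ell\mp i\pi)=(-i)^\omega\,\Gamma_\pm(p;\phi;\ell).
\label{step1}
\eeq

It remains to return from $\cL'$ to $\cL$. By Eq.~\eqref{Kcond}, $\cL'=K\cL$. The Feynman rules of $\cL'$ in the background $-i\phi$ are thus those of $\cL$ in the background $-iK\phi=T\phi$, with a factor $K$ on each leg of a vertex and $K^{-1}$ on each end of a propagator. The ghosts transform like $A$. The same is true of the counterterms: $k$ and $e^{tX}$ belong to $G_4$ for real $t$ by Eq.~\eqref{polar}, and the covariance (b), being analytic in $t$, extends to $t=i$. The factors cancel on all internal lines. For vacuum graphs $\omega=4$, and we obtain
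\beq
V_\mp(T\phi;\ell\mp i\pi)=V_\pm(\phi;\ell).
\label{main}
\eeq
On the external legs $\Sigma_{-i}$ supplies $(-i)^{4-\omega}$, which cancels the phase in Eq.~\eqref{step1}. Hence
\beq
T\cdot\Gamma_\mp(-ip;T\phi;\ell\mp i\pi)=\Gamma_\pm(p;\phi;\ell),
\label{mainG}
\eeq
where $T$ acts on each leg, and reflects the spatial momenta if it contains CP.

We have shown that \emph{in every GOOFy-invariant renormalizable theory, the effective potential and all 1PI functions are invariant at every loop order, provided $\mu^2$ and $i\eta$ change sign like squared masses.} The identities hold for each $\eta>0$, and so for $\eta\to0$ wherever that limit exists. The rule $\mu^2\to-\mu^2$ is that of Ref.~\cite{FGO}, whose result is the scalar one-loop term of Eq.~\eqref{main}.

The cutoff version follows in the same way. In a scalar theory, regulate the propagators with Pauli-Villars terms of squared masses $z+c_j\Lambda_{UV}^2$, where the $c_j$ are real. The sum of the resulting terms \eqref{param} is finite at $d=4$ and independent of $\ell$. Thus $V_\mp(T\phi;-\Lambda_{UV}^2)=V_\pm(\phi;\Lambda_{UV}^2)$ to all orders, already at finite cutoff.

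\section{The effective potential at a fixed scale}

Let $V$ be the limit of $V_-$ for $\eta\to0$, and expand $V=\sum_L\kappa^LV_L$ with $\kappa=1/16\pi^2$. For real $\phi$ and $\ell$, Hermiticity gives $V_+=V^*$. Both functions obey the RG equation
\beq
(2\partial_\ell+\cD)V_\pm=0,\quad
\cD=\sum_g\beta_g\frac{\partial}{\partial g}-(\gamma\phi)_a\frac{\partial}{\partial\phi_a},
\eeq
where $g$ runs over all parameters, including the vacuum energy, and $\cD=\kappa\cD_1+\kappa^2\cD_2+\cdots$. Each $V_L$ is a polynomial in $\ell$, and $\cD$ commutes with $\partial_\ell$. Order by order, a shift of $\ell$ by any complex number $c$ is therefore effected by $e^{-c\cD/2}$. Equation~\eqref{main} says that $V(T\phi;\ell)=V_+(\phi;\ell+i\pi)$. Consequently, \emph{at the same real $\mu$ on both sides and to all orders,}
\beq
V(T\phi)=e^{-i\pi\cD/2}\,V(\phi)^* .
\label{anomaly}
\eeq
The GOOFy transformation amounts to complex conjugation followed by RG running over an imaginary interval. A similar relation, for form factors under a complex scaling of momenta, was used by Caron-Huot and Wilhelm~\cite{CHW}.

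Let ${\cal P}$ be the set of real backgrounds in which all scalar squared masses are positive. There $V$ is real. Using $\cD_1V_0=\frac12\,\mathrm{Str}M^4$, where the supertrace counts bosonic minus fermionic states, we find on ${\cal P}$
\begin{align}
\im V(T\phi)&=-\frac{\mathrm{Str}M^4}{64\pi}+{\cal O}(\kappa^2),\label{imag}\\
\re V(T\phi)-V(\phi)&=-\frac{\cD_1^2V_0}{2048\pi^2}+{\cal O}(\kappa^3).\label{real}
\end{align}
At one loop the violation is purely imaginary. The renormalized term $\sum_iM_i^4\log M_i^2$ of Ref.~\cite{FGO}, in which no scale is transformed, is therefore invariant only in its real part. At two loops the real part changes as well.

In a purely scalar theory the term \eqref{real} cannot be avoided. Let $T=\Sigma_{-i}k$, and let the quartic part $u$ of $V_0$ be positive for $\phi\ne0$. At a minimum of $u$ on the unit sphere, its Hessian has the radial eigenvalue $12u$ and tangential eigenvalues at least $4u$. So the open set ${\cal P}$ contains all large fields in that direction. Denoting the derivatives of $V_0$ by $V_{ab}$ and so on, we have $\cD_1V_0=\frac12V_{ab}V_{ab}$, and hence
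\beq
\cD_1^2V_0=V_{ab}V_{acd}V_{bcd}+V_{ab}V_{abcd}V_{cd}.
\label{D2}
\eeq
For quartic forms define $f\circ g=\frac12f_{ab}g_{ab}$ and $\langle f,g\rangle=f_{abcd}g_{abcd}$. The expression $\langle w,f\circ g\rangle\propto w_{abcd}f_{abef}g_{efcd}$ is symmetric in $w,f,g$, which is the familiar gradient property of the one-loop flow~\cite{WZ}. The quartic part of Eq.~\eqref{D2} is $2u\circ(u\circ u)$, and
\beq
\langle u,\,2u\circ(u\circ u)\rangle=2\,\langle u\circ u,\,u\circ u\rangle>0 ,
\label{positive}
\eeq
because $u\circ u$ is a nonzero sum of squares. Thus Eq.~\eqref{real} does not vanish.

A finite renormalization of the potential adds $\kappa C_1+\kappa^2C_2$ to $V_0$, with real polynomials $C_{1,2}$ of degree at most four. If $\re V$ is to stay invariant at one loop, $C_1$ must be invariant. Then Eq.~\eqref{real} applies to $V_0+\kappa C_1$, with the same leading term. The quartic part $w$ of $C_2$ contributes $kw-w$ to the variation, but $\langle u,kw-w\rangle=0$ since $ku=u$. By Eq.~\eqref{positive} it cannot cancel that term. Therefore \emph{in a scalar theory with a positive quartic potential, no finite renormalization of the potential makes $\re V$ invariant at fixed $\mu$ through two loops.}

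\section{GOOFy symmetries of the 2HDM}

For the potential \eqref{2hdm}, the criterion \eqref{criterion} reads
\beq
M_0=0,\;\; R\vec M=-\vec M,\;\; R\vec\Lambda=\vec\Lambda,\;\; R\Lambda R^T=\Lambda .
\label{crit2}
\eeq
We put two potentials in the same class if their full groups of invariances $(s^2,R)$, with $s^2=\pm1$, agree up to a basis change.

Let $G\subset O(3)$ be the group preserving $\vec\Lambda$ and $\Lambda$. The matrix $\Lambda$ alone is preserved by $D_{2h}$, $D_{\infty h}$ or $O(3)$, according to whether it has three, two or one distinct eigenvalues. Fixing also a vector $\vec\Lambda\neq\vec0$ leaves $C_1$, $C_s$, $C_{2v}$ or $C_{\infty v}$. These seven groups correspond to CP2, CP3, $SO(3)$, no symmetry, CP1, $Z_2$ and $U(1)$~\cite{Ivanov}. For $M_0=0$ and $\vec M=\vec0$, each gives one GOOFy class, with group $Z_2\times G$.

For $\vec M\ne\vec0$ the invariances are the elements of $G$ with $R\vec M=s^2\vec M$, and at least one of them must reverse $\vec M$. This excludes $G=C_1$. The other cases are as follows.
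\begin{itemize}
\item If $G=C_s$, then $\vec M$ is normal to the mirror, and the group is $C_s$.
\item If $G=C_{2v}$ or $C_{\infty v}$, then $\vec M\perp\vec\Lambda$. The group is $C_{2v}$ when $\vec M$ is normal to a mirror, and $C_2$ otherwise.
\item If $G=D_{2h}$, the group is $C_i$, $C_{2h}$ or $D_{2h}$ when $\vec M$ has three, two or one nonzero components in the eigenbasis of $\Lambda$.
\item If $G=D_{\infty h}$, an oblique or equatorial $\vec M$ gives the same $C_{2h}$ or $D_{2h}$ again. An axial $\vec M$ gives $D_{\infty h}$, as does $G=O(3)$.
\end{itemize}
The resulting seven classes are listed in Table~\ref{tab}. Hence \emph{the bosonic 2HDM has exactly fourteen GOOFy classes.} The seven with $\vec\Lambda=\vec0$ contain the $r_0$ transformation and are those of Ref.~\cite{FGOO}. The other seven are generated by the transformations of Ref.~\cite{Tr1} together with ordinary ones. What is new is that the list is complete, and that Eq.~\eqref{main} holds for all of it.

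\begin{table}[t]
\caption{The GOOFy classes with $\vec M\ne\vec0$. In each, $M_0=0$ and $\Lambda$ is diagonal; a star denotes a generic entry.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccl}
Group & $\vec\Lambda$ & $\vec M$ & Remark\\ \hline
$C_s$ & $(*,0,*)$ & $(0,*,0)$ & CP1$_G$ of Ref.~\cite{Tr1}\\
$C_2$ & $(0,0,*)$ & $(*,*,0)$ & $Z_{2,G}$ of Ref.~\cite{Tr1}\\
$C_{2v}$ & $(0,0,*)$ & $(*,0,0)$ & \\
$C_i$ & $\vec0$ & $(*,*,*)$ & $r_0$ alone\\
$C_{2h}$ & $\vec0$ & $(*,0,*)$ & \\
$D_{2h}$ & $\vec0$ & $(0,0,*)$ & \\
$D_{\infty h}$ & $\vec0$ & $(0,0,*)$ & $\Lambda_{11}=\Lambda_{22}$
\end{tabular}
\end{ruledtabular}
\end{table}

Let us add the three generations of Standard Model fermions, and suppose that some invariance $T$ acts on the scalars as $r_0$. Then $k$ acts on them as CP2, so it reverses hypercharge. No two left-handed multiplets have opposite hypercharges, so $k$ maps each multiplet to its own conjugate. Up to a constant gauge transformation, it is thus a generalized CP transformation with unitary flavor matrices $U_f$. Its square is an ordinary symmetry of all of $\cL$. It acts as $\Phi_i\to-\Phi_i$ and, up to a common sign, as $U_fU_f^*$ on the fermions.

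The matrix $U_fU_f^*$ is the square of an antiunitary map. Its nonreal eigenvalues $\zeta$ therefore come in conjugate pairs, and $\zeta=-1$ has even multiplicity. With three generations, $\zeta=1$ has odd multiplicity. Combine $k^2$ with the hypercharge rotation that restores $\Phi_i$. The result is a symmetry of every vacuum, and it allows a mass term between a doublet and a singlet fermion only if their eigenvalues obey $\zeta\zeta'=-1$. An odd-dimensional space is then paired with an even-dimensional one, so each mass matrix is singular, to all orders. The massless generation is known for ordinary CP2~\cite{MMN,FS} and for the unitary GOOFy ansatz of Ref.~\cite{Fer}. We see that no other linear transformation of the fermions avoids it.

In the seven classes with $\vec\Lambda\neq\vec0$, on the other hand, we may rotate $\vec\Lambda$ to the third axis. Every $k$ is then a rephasing of $\Phi_2$, possibly combined with the standard CP. Real Yukawa couplings to $\Phi_1$ alone respect these and give arbitrary masses. So \emph{the full group of a GOOFy class is compatible with three massive generations if and only if it does not contain $r_0$.}

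Fermions also show that RG stability does not imply invariance of the potential. Take $M_0=0$, $\vec\Lambda=\vec0$ and a diagonal $\Lambda$ with $\Lambda_{11}=\Lambda_{33}$. Let generation $j=0,1,2$ of each charged species $f$ couple, with real strength $y_f$, only to the doublet
\beq
\cos(2\pi j/3)\,\Phi_1+\sin(2\pi j/3)\,\Phi_2 .
\eeq
Then $\cL_4$ is invariant under CP, and under a rotation of the doublets by $2\pi/3$ combined with a cyclic permutation of the generations. Together these leave no vector $\vec r$ fixed. Following Ref.~\cite{CM}, $\beta_{\vec\Lambda}$ and the vector $\vec b$ in $\beta_{M_0}=b_0M_0+\vec b\cdot\vec M$ must vanish, since they are built from $\cL_4$. The relations \eqref{fp} are thus stable to all orders.

In a neutral background the fermion masses are
\beq
m_{f,j}^2=y_f^2\Big(r_0+r_3\cos\frac{4\pi j}{3}+r_1\sin\frac{4\pi j}{3}\Big).
\eeq
At $(r_0,\vec r)=(\rho,0,0,\rho)$ they equal $y_f^2\rho\,(2,\frac12,\frac12)$, and at its $r_0$ image they equal $-y_f^2\rho\,(0,\frac32,\frac32)$. A Dirac fermion contributes $-m^4(\ln m^2-\ell-\frac32)$ to $V_1$, and the bosonic contributions are invariant by Eq.~\eqref{main}. With $N_f$ colors we find
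\begin{align}
&V_{1,\mp}(T\phi;\ell\mp i\pi)-V_{1,\pm}(\phi;\ell)\nonumber\\
&\qquad=\Big(8\ln2-\frac92\ln3\Big)\rho^2\sum_fN_fy_f^4\neq0 .
\label{counter}
\end{align}
Here $\sum_jm_{f,j}^4$ is the same at both points, so the mismatch lies entirely in the finite part and is invisible to the beta functions.

\section{The toy model--2RSM at two loops}

The minimal model of Ref.~\cite{FGO} allows an explicit check. With $r_{0,2}=\frac12(\phi_1^2\pm\phi_2^2)$ and $r_1=\phi_1\phi_2$, its potential is
\beq
V_0=m_1^2r_2+m_{12}^2r_1+\lambda_1(r_0^2+r_2^2)+\lambda_3r_1^2 .
\eeq
It is invariant under $T:(\phi_1,\phi_2)\to(i\phi_2,-i\phi_1)$, for which $k$ is a rotation by $\pi/2$. The mass matrix gives
\begin{align}
\cD_1V_0={}&4(3\lambda_1+\lambda_3)^2r_0^2+(m_{12}^2+4\lambda_3r_1)^2\nonumber\\
&+[m_1^2+2(3\lambda_1-\lambda_3)r_2]^2 .
\end{align}
Using $r_0^2=r_1^2+r_2^2$, we read off
\begin{align}
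\cD_1\lambda_1&=4(9\lambda_1^2+\lambda_3^2),\nonumber\\
\cD_1\lambda_3&=8\lambda_3(3\lambda_1+2\lambda_3),\nonumber\\
\cD_1m_1^2&=4(3\lambda_1-\lambda_3)m_1^2,\nonumber\\
\cD_1m_{12}^2&=8\lambda_3m_{12}^2 .
\end{align}
Applying $\cD_1$ once more, Eq.~\eqref{real} becomes, at two loops,
\begin{widetext}
\begin{align}
\re V(T\phi)-V(\phi)=-\frac{1}{256\pi^2}\Big\{&(3\lambda_1-\lambda_3)m_1^4+2\lambda_3m_{12}^4
+24\lambda_1(3\lambda_1-\lambda_3)m_1^2r_2+24\lambda_3(\lambda_1+\lambda_3)m_{12}^2r_1\nonumber\\
&+4(81\lambda_1^3+15\lambda_1\lambda_3^2+4\lambda_3^3)(r_0^2+r_2^2)
+4\lambda_3(45\lambda_1^2+36\lambda_1\lambda_3+19\lambda_3^2)r_1^2\Big\}.
\label{toy}
\end{align}
\end{widetext}

This can be confirmed without the RG equation. In the mass eigenbasis the two-loop potential is~\cite{FJJ,Martin}
\begin{align}
V_2={}&\frac18\sum_{a,b}V_{aabb}J(z_a)J(z_b)\nonumber\\
&-\frac1{12}\sum_{a,b,c}V_{abc}^2\,I(z_a,z_b,z_c),
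\end{align}
where $J(z)=z(\ln z-\ell-1)$. The sunset function $I$ is homogeneous of degree one in $(z_a,z_b,z_c,\mu^2)$. It is quadratic in $\ell$, with leading term $-\frac12(z_a+z_b+z_c)\ell^2$.

For $\phi\in{\cal P}$, passing to $T\phi$ replaces the eigenvalues by $e^{-i\pi}z_a$, reverses the sign of $V_{abc}^2$, and leaves $V_{aabb}$ unchanged. By homogeneity, $J$ and $I$ turn into minus their values at $\ell+i\pi$. The signs cancel in both terms, so $V_2(T\phi;\ell)=V_2(\phi;\ell+i\pi)$, as Eq.~\eqref{main} requires. The real part changes by $-\pi^2$ times the coefficient of $\ell^2$, which is
\beq
\frac18\sum_{a,b}V_{aabb}z_az_b+\frac18\sum_{a,b,c}z_aV_{abc}^2 .
\eeq
This is one eighth of Eq.~\eqref{D2}, in agreement with Eqs.~\eqref{real} and \eqref{toy}.

\section{Summary and conclusions}

A renormalizable theory is GOOFy invariant exactly when it has no parameters of odd mass dimension and an ordinary symmetry of its dimensionless part reverses the scalar mass matrix. For all such theories we have extended the one-loop invariance of Ref.~\cite{FGO} to every loop order and every 1PI function, with gauge and fermion loops included. The results are perturbative, and they relate real backgrounds to complex ones.

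The transformation of the scale cannot be dispensed with. At fixed $\mu$ the potential obeys Eq.~\eqref{anomaly}, whose content is the scale anomaly continued to an imaginary scale factor. The real part is still invariant at one loop. In scalar theories with a positive quartic potential it fails at two loops, by a term that no finite renormalization of the potential removes.

The 2HDM has fourteen GOOFy classes. The seven that contain the original $r_0$ transformation leave one generation massless, whereas the other seven allow all charged fermions to be massive. Finally, Eq.~\eqref{counter} shows that all-order stability of the $r_0$ relations is strictly weaker than $r_0$ invariance of the effective potential.

\section*{Data availability}
This work is analytical and involves no data.

\end{document}
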